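\documentclass[11pt]{article}
\title{On invariant measures of foliated horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\def\R{{\mathbb R}}
\def\bH{{\mathbb H}^2}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}

\begin{document}
\maketitle

\begin{abstract}
A compact lamination by hyperbolic surfaces carries a horocycle flow along its leaves. We study the
invariant measures of this flow by comparing them with harmonic measures, through the action of the
affine group. We prove Furstenberg's theorem for minimal foliations of closed $3$-manifolds with a
transversely H\"older metric: the flow is uniquely ergodic, with one exception that occurs only on
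torus or Klein bottle bundles. The same alternative holds on each minimal set of a transversely
conformal foliation with no transverse invariant measure. For any minimal lamination without simply
connected leaves, the invariant measures are exactly the lifts of the harmonic measures. Lastly, we
construct a lamination whose affine action is minimal and whose horocycle flow is not. This answers
a question of Mart\'{\i}nez and Verjovsky.
\end{abstract}

\section{Introduction}

Let $M$ be a compact metric space laminated by oriented surfaces of curvature $-1$, and let
$X=T^1M$ be the space of unit vectors tangent to the leaves. The group $G=PSL_2(\R)$ acts on $X$ on
the right. The matrices
$$a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}$$
define the {\it geodesic flow} $A$ and the {\it horocycle flow} $U$. Together they generate the
{\it affine group} $\cP$. When $M$ is a closed surface, the horocycle flow is minimal by a theorem
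of G. Hedlund \cite{He}, and uniquely ergodic by a theorem of H. Furstenberg \cite{Fu}. We ask what
remains of these theorems when $M$ is a {\it minimal} lamination, that is, when all its leaves are
dense.

Both can fail, as the tiling spaces studied by S. Petite \cite{Pe} show. The tiles of Penrose's
hyperbolic tiling lie in rows bounded by concentric horocycles. The hull of this tiling, or of a
decorated version of it, is laminated by the orbits of $\cP$. Petite proved that its harmonic
measures are its $\cP$-invariant measures, and he gave examples with exactly one. However, the
height of the origin within its row is constant along the horocycles of the tiling. We give this
phenomenon a name.

\begin{defn}
A minimal lamination $M$ is an {\rm affine suspension} if there are a closed $\cP$-invariant set
$Z\subset T^1M$ projecting bijectively onto $M$, a real number $\theta\neq0$, and a continuous map
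$\varphi:Z\to S^1$ such that
$$\varphi(xu_sa_t)=e^{i\theta t}\varphi(x)\qquad(x\in Z,\ s,t\in\R).$$
\end{defn}

\noindent Every level set of $\varphi$ then carries a $U$-invariant probability measure. A smooth
example is the weak unstable foliation of the suspension of a hyperbolic automorphism of the
$2$-torus.

On the topological side, M. Mart\'{\i}nez and A. Verjovsky asked whether the horocycle flow is
minimal as soon as the action of $\cP$ on $X$ is minimal (see \cite{MMV,AD}). S. Matsumoto
\cite{Mat} obtained a positive answer in codimension one. F. Alcalde Cuesta, F. Dal'Bo,
Mart\'{\i}nez and Verjovsky \cite{ADMV1} proved that the flow is minimal when $M$ is minimal and
has no simply connected leaf.

On the measurable side, unique ergodicity was proved for minimal Riemannian foliations in
\cite{ADMV2}. For flat projective bundles, under irreducibility and simplicity assumptions, it is
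due to C. Bonatti and X. G\'omez-Mont \cite{BG} and to Bonatti, A. Eskin and A. Wilkinson
\cite{BEW}. For general transversely conformal foliations, the statistics of Brownian paths
\cite{DK} and of geodesics \cite{BGM} are understood. To our knowledge, those of horocycles were
not, even in codimension one.

We show that affine suspensions are the only obstruction there. Below, a foliation is called
{\it regular} if it is transversely $C^1$ and its hyperbolic metric is transversely H\"older
(Section \ref{secreg}).

\begin{theo}\label{theo1}
Let $\cF$ be a minimal regular foliation of a closed $3$-manifold $M$ by hyperbolic surfaces. Its
horocycle flow is uniquely ergodic if and only if $M$ is not an affine suspension. In particular,
the flow is uniquely ergodic whenever $M$ is not a torus or Klein bottle bundle over the circle.
\end{theo}

\noindent This covers every smooth oriented minimal foliation of a closed hyperbolic $3$-manifold,
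with its uniformizing metric. It also covers the suspension, over a closed hyperbolic surface, of
every minimal $C^1$ action of the fundamental group on the circle. The theorem follows from two
results that hold in any codimension.

\begin{theo}\label{theo2}
Let $\cF$ be a regular, transversely conformal foliation of a closed manifold by hyperbolic
surfaces, with no transverse invariant measure. Let $M_1,\dots,M_k$ be its minimal sets. Every
$U$-invariant probability measure is carried by the union of the sets $T^1M_j$. For each $j$,
exactly one of the following holds:
\begin{enumerate}
\item $T^1M_j$ carries a unique $U$-invariant probability measure, and this measure projects to the
harmonic measure of $M_j$;
\item $M_j$ is an affine suspension.
\end{enumerate}
If $\cP$ acts minimally on $X$, then the horocycle flow is minimal and uniquely ergodic.
\end{theo}

\begin{theo}\label{theo3}
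Let $M$ be a compact minimal lamination by hyperbolic surfaces with no simply connected leaf. Every
$U$-invariant probability measure on $X$ is $\cP$-invariant. The projection $X\to M$ therefore
induces a bijection from these measures onto the harmonic probability measures of $M$.
\end{theo}

For general laminations, the answer to the question of Mart\'{\i}nez and Verjovsky is negative.

\begin{theo}\label{theo4}
Over every closed oriented hyperbolic surface there is a minimal lamination, with Cantor fibres,
such that $\cP$ acts minimally on $X$ and the horocycle flow is not minimal.
\end{theo}

\noindent These examples are not manifolds. We do not settle the question for smooth foliations of
higher codimension outside Theorem \ref{theo2}.

The guiding idea is Petite's identification of harmonic measures with measures invariant under the
affine group. It converts information on Brownian motion into information on $\cP$-invariant
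measures. Since $\cP$ is amenable, this in turn gives estimates on {\it every} expanded horocycle
arc. The other ideas we borrow are credited where they are used.

Section 2 fixes the setting. In Section 3 we lift harmonic measures and show that expanded
horocycle arcs contract transversals on average. Theorems \ref{theo2}, \ref{theo3} and \ref{theo1}
are proved in Section 4, and the examples are built in Section 5.

\section{Background on hyperbolic laminations}

\subsection{Action on the unit tangent bundle}

The leafwise metric and its derivatives are always assumed to be transversely continuous. The action
of $G$ on $X$ is then continuous. The stabilizer $G_x$ of a point $x$ is a discrete group without
torsion, isomorphic to the fundamental group of its leaf. Since $X$ is compact, some neighbourhood
of the identity meets every stabilizer trivially.

We identify $G$ with $T^1\bH$. The vector $g$ is based at $g(i)$, and its geodesic runs from $g(0)$
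to $g(\infty)$. Thus $\cP$ is the stabilizer of the boundary point $0$, and each $\cP$-orbit in $X$
projects onto a whole leaf. We write $|g|$ for the distance from $g$ to the identity in a left
invariant Riemannian metric, and $f\circ g$ for the function $x\mapsto f(xg)$.

Put $n_v=\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)$. We have
\begin{equation}\label{comm}
u_sa_t=a_tu_{se^t},\qquad n_va_t=a_tn_{ve^{-t}}.
\end{equation}
If $g=(g_{ij})$ and $\lambda=g_{11}+g_{12}s\neq0$, multiplying the matrices gives
\begin{equation}\label{bruhat}
g\,u_s=u_{\sigma(s)}\;n_{g_{12}\lambda}\;a_{2\log|\lambda|},\qquad
\sigma(s)=\frac{g_{21}+g_{22}s}{g_{11}+g_{12}s}.
\end{equation}
Note that $g\in\cP$ if and only if $g_{12}=0$.

\subsection{Regular foliations}\label{secreg}

A foliation of a closed manifold by oriented hyperbolic surfaces is {\it regular} if:
\begin{enumerate}
\item its changes of charts have the form $(z,\tau)\mapsto(f(z,\tau),h(\tau))$, where $h$ is $C^1$,
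$f$ is smooth in $z$, and $f$ and all its $z$-derivatives are $C^1$;
\item the coefficients of the hyperbolic metric and their $z$-derivatives are H\"older continuous
in $\tau$.
\end{enumerate}
For a smooth foliation with hyperbolic leaves, the uniformizing metric of A. Candel \cite{Ca} is
H\"older by \cite{DNS}. Its leafwise derivatives are bounded, so they are H\"older by
interpolation. Some condition of this kind is needed, since a merely continuous metric can have
several harmonic measures in codimension one \cite{DV}.

The foliation is {\it transversely conformal} if the maps $h$ are conformal. This is automatic in
codimension one. In that case, fix a continuous metric on the normal bundle in the given conformal
class. A path from the identity to $g$ in $G$ defines a leafwise path from $x$ to $xg$. The
derivative of its holonomy is a similarity, whose ratio we denote by $e^{c(x,g)}$. The function $c$
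is continuous and satisfies
\begin{equation}\label{cocycle}
c(x,gg')=c(x,g)+c(xg,g'),\qquad |c(x,g)|\leq C(1+|g|).
\end{equation}

Fix finitely many charts, and compact subsets of them whose interiors cover $M$. Over a chart, a
point of $X$ has a transverse coordinate $\tau$ and {\it leaf coordinates}, namely its base point
and its direction in the $z$-plane. A pair $(x,y)$ is {\it vertical} in a chart if $x$ lies over
the chosen compact subset and $y$ has the same leaf coordinates as $x$. We then let $\rho(x,y)$ be
the length of $\tau(y)-\tau(x)$ for the normal metric at $x$. A vertical pair always comes with its
chart.

\begin{lemm}\label{lemvert}
There is $\alpha\in(0,1]$ with the following property. For all $T,\epsilon>0$ there are
$\delta\in(0,1)$ and $C>0$ such that, if $(x,y)$ is vertical, $\rho(x,y)\leq\delta$, and
$g=u_sa_T$ with $|s|\leq1$, then $yg=y'g'$, where $(xg,y')$ is vertical and
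$$\rho(xg,y')\leq(1+\epsilon)e^{c(x,g)}\rho(x,y),\qquad |g'|\leq C\rho(x,y)^\alpha.$$
\end{lemm}

\begin{dem}
The vector fields generating $U$ and $A$ are Lipschitz in the leaf coordinates and
$\alpha$-H\"older in $\tau$, for some $\alpha$. The path from $x$ to $xg$ is covered by a chain of
charts of bounded length. For small $\delta$, the path from $y$ to $yg$ follows the same chain. By
Gronwall's lemma, the leaf coordinates of $xg$ and $yg$ differ by $O(\rho(x,y)^\alpha)$.

Let $y'$ have the leaf coordinates of $xg$ and the transverse coordinate of $yg$. This gives the
bound on $g'$. The bound on $\rho(xg,y')$ holds for small $\delta$ because only finitely many
holonomy maps occur, and their derivatives are uniformly continuous.
\end{dem}

\section{Harmonic measures and the affine group}

\subsection{Lifting harmonic measures}

By L. Garnett's local description \cite{Ga}, a measure on $M$ is {\it harmonic} if in each box
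$V\times C$ it has the form $h_c(z)\,dz\,d\tau(c)$. Here $dz$ is the hyperbolic area and the $h_c$
are positive harmonic functions. The $h_c$ are constant exactly when the measure comes from a
transverse invariant measure.

The next statement is Petite's theorem \cite{Pe} transported to the unit tangent bundle. The
correspondence in this setting is due to Y. Bakhtin and M. Mart\'{\i}nez \cite{BM}.

\begin{prop}\label{proplift}
The projection $X\to M$ induces a bijection from the $\cP$-invariant probability measures on $X$
onto the harmonic probability measures on $M$. If a harmonic measure comes from a transverse
invariant measure, its lift is $G$-invariant.
\end{prop}

\begin{dem}
Surjectivity is the main theorem of \cite{BM}. We recall the argument for the rest.

Choose a local transversal $C$ and a continuous section $c\mapsto x_c$ of $X$ over it. Let $V$ be
a small disc centred at $i$. The map $(g,c)\mapsto x_cg$ identifies an open subset of $X$ with
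$V\times\partial\bH\times C$, where $g$ has coordinates $z=g(i)$ and $\xi=g(0)$. The local
$\cP$-orbits are the sets on which $\xi$ and $c$ are fixed.

A $\cP$-invariant measure $\mu$ disintegrates on these orbits into right Haar measures
\cite[Section 4]{Pe}. When $\xi=\infty$, right Haar measure is $dx\,dy/y$, which is $y$ times the
area. In general it is $k(z,\xi)\,dz$, where $k$ is the Poisson kernel normalized by $k(i,\xi)=1$.
Hence
$$\mu=k(z,\xi)\,dz\,d\sigma_c(\xi)\,d\tau(c)$$
for some probability measures $\sigma_c$ on $\partial\bH$. The projection of $\mu$ is harmonic,
with $h_c=\int k(\cdot,\xi)\,d\sigma_c(\xi)$.

By the mean value property, the projection determines $\tau$. It then determines almost every
$h_c$, and so almost every $\sigma_c$, by uniqueness of the Poisson representation. This proves
injectivity. If the $h_c$ are constant, each $\sigma_c$ is the visual measure, and $\mu$ is the
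product of the Haar measure of $G$ with the transverse invariant measure.
\end{dem}

\subsection{Transverse contraction}

From here to the end of Section \ref{secpf2}, the foliation $\cF$ is as in Theorem \ref{theo2}. We
use the following result.

\begin{theo}\label{theoDK}{\rm (B. Deroin, V. Kleptsyn \cite{DK})}
The foliation $\cF$ has finitely many minimal sets $M_1,\dots,M_k$. Each $M_j$ carries a unique
harmonic probability measure $m_j$, and every harmonic probability measure is a convex combination
of the $m_j$. There are numbers $\lambda_j<0$ such that, for $m_j$-almost every starting point and
almost every leafwise Brownian path, the logarithm of the holonomy derivative at time $t$ is
$\lambda_jt+o(t)$.
\end{theo}

Let $\mu_j$ be the lift of $m_j$, and let $X_j\subset T^1M_j$ be its support. By Proposition
\ref{proplift}, the $\mu_j$ are the ergodic $\cP$-invariant probability measures. Put
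$\chi(x)=c(x,a_1)$. The next lemma is also contained in \cite{BGM}.

\begin{lemm}\label{lemexp}
For every $j$ we have $\int\chi\,d\mu_j<0$.
\end{lemm}

\begin{dem}
Brownian motion in $\bH$ escapes at a constant speed $\ell>0$. It stays within distance $o(t)$ of
a geodesic ray whose direction is uniformly distributed. By (\ref{cocycle}) and Theorem
\ref{theoDK}, for $m_j$-almost every $p$ and almost every unit vector $x$ at $p$,
$$c(x,a_t)/t\longrightarrow\lambda_j/\ell .$$
By (\ref{cocycle}) again, this limit is the same for asymptotic rays in the universal cover of a
leaf. As $s$ varies, the forward endpoint of $xu_s$ runs smoothly through the circle minus a point.
So for $\mu_j$-almost every $x$, the limit holds at $xu_s$ for almost every $s$. Since $\mu_j$ is
$U$-invariant, it holds $\mu_j$-almost everywhere. Bounded convergence gives
$\int\chi\,d\mu_j=\lambda_j/\ell$.
\end{dem}

Fix a smooth probability density $\psi$ supported in $[-1,1]$.

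\begin{prop}\label{propcontr}
There are an integer $T\geq1$ and a number $\beta\in(0,\alpha]$ such that, for every $x\in X$,
$$\int\psi(s)\,e^{\beta c(x,u_sa_T)}\,ds\leq1-\beta/2 .$$
\end{prop}

\begin{dem}
Let $-\eta<0$ be the largest of the numbers $\int\chi\,d\mu_j$. For any sequence $x_n$ in $X$,
consider the probability measures
$$\nu_n=\frac1n\sum_{l=0}^{n-1}\int\psi(s)\,\delta_{x_nu_sa_l}\,ds .$$
Any limit point $\nu$ is invariant under $a_1$. It is also $U$-invariant, because applying $u_r$
to the $l$-th term only translates $\psi$ by $re^{-l}$. The average of the translates of $\nu$ by
$a_t$, $0\leq t\leq1$, is therefore $\cP$-invariant. By (\ref{cocycle}),
$$\chi(xa_t)-\chi(x)=c(xa_1,a_t)-c(x,a_t),$$
so all these translates give $\chi$ the same integral. Hence $\int\chi\,d\nu\leq-\eta$.

Now $\int\psi(s)c(x_n,u_sa_n)\,ds=n\int\chi\,d\nu_n+O(1)$. Since the $x_n$ were arbitrary, for
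some large $T$ we have $\int\psi(s)c(x,u_sa_T)\,ds\leq-1$ for all $x$. For this $T$, the function
$c(x,u_sa_T)$ is bounded on $X\times[-1,1]$. The expansion $e^{\beta c}=1+\beta c+O(\beta^2)$
gives the result for small $\beta$.
\end{dem}

\section{Invariant measures for the horocycle flow}

\subsection{Equicontinuity of the averages}

B. Marcus \cite{Mar} and Y. Coud\`ene \cite{Co} derived unique ergodicity from the equicontinuity
of averages over expanded arcs. Here some geodesics may expand transversals, so we obtain
equicontinuity from contraction on average, in the manner of \'E. Le Page \cite{LP}.

Define an operator of norm one on $C(X)$ by
$$Qf(x)=\int\psi(s)f(xu_sa_T)\,ds .$$
By (\ref{comm}),
\begin{equation}\label{iterate}
Q^nf(x)=\int\psi_n(s)f(xu_sa_{nT})\,ds=\int\psi_n(s)f(xa_{nT}u_{se^{nT}})\,ds .
\end{equation}
Here $\psi_n$ is the density of $s_1+e^{-T}s_2+\dots+e^{-(n-1)T}s_n$, where the $s_l$ are
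independent with density $\psi$. The functions $\psi_n$ are supported in $[-2,2]$ and are bounded in
$C^1$, uniformly in $n$.

\begin{prop}\label{propequi}
For every $f\in C(X)$, the family $(Q^nf)_{n\geq0}$ is equicontinuous.
\end{prop}

\begin{dem}
We first work along the leaves. Let $L(f)$ be the supremum of $|f(xg)-f(x)|/|g|$. For small $g$,
formulas (\ref{comm}) and (\ref{bruhat}) give
$$Q^nf(xg)=\int\psi_n(s)\,
f\big(xu_{\sigma(s)}a_{nT}\;n_{g_{12}\lambda e^{-nT}}\;a_{2\log|\lambda|}\big)\,ds .$$
The last two factors are within $O(|g|)$ of the identity. Removing them changes the integral by
$O(L(f)|g|)$. The map $\sigma$ is within $O(|g|)$ of the identity in $C^1([-3,3])$. After the
substitution $s'=\sigma(s)$, the remaining integral therefore differs from $Q^nf(x)$ by
$O(\|f\|_\infty|g|)$. For $g$ not small we use the trivial bound $2\|f\|_\infty$. Thus
\begin{equation}\label{leaf}
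L(Q^nf)\leq C\big(L(f)+\|f\|_\infty\big)\qquad\text{for all }n .
\end{equation}

We now work transversely. Choose $\epsilon>0$ such that $\kappa=(1+\epsilon)^\beta(1-\beta/2)<1$,
and take $\delta$ from Lemma \ref{lemvert}. Let $K(f)$ be the supremum of
$|f(x)-f(y)|/\rho(x,y)^\beta$ over vertical pairs with $0<\rho(x,y)\leq\delta$. Put
$$K'(f)=\max\big(K(f),\,2\delta^{-\beta}\|f\|_\infty\big).$$
Then $|f(x)-f(y)|\leq K'(f)\rho(x,y)^\beta$ for every vertical pair.

Let $(x,y)$ be vertical with $\rho=\rho(x,y)\leq\delta$, and let $g=u_sa_T$ with $|s|\leq1$.
Lemma \ref{lemvert} gives
$$|f(xg)-f(yg)|\leq K'(f)(1+\epsilon)^\beta e^{\beta c(x,g)}\rho^\beta+CL(f)\rho^\alpha .$$
Integrating against $\psi$ and using Proposition \ref{propcontr}, we obtain
$$K(Qf)\leq\kappa K'(f)+CL(f).$$
Apply this to $Q^nf$ and use (\ref{leaf}). If $K(f)$ and $L(f)$ are finite, then $K(Q^nf)$ and
$L(Q^nf)$ stay bounded, and the family is equicontinuous.

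Both seminorms are finite for a smooth function compactly supported in one chart. Such functions
span a dense subspace of $C(X)$. Since $Q$ has norm one, the result follows for every $f$.
\end{dem}

\subsection{Proof of Theorem \ref{theo2}}\label{secpf2}

Let $\nu$ be a $U$-invariant probability measure, and let $\nu^n$ be its image under $a_{-nT}$. By
(\ref{iterate}),
\begin{equation}\label{dual}
\int f\,d\nu=\int Q^nf\,d\nu^n\qquad\text{for all }f\in C(X)\text{ and all }n .
\end{equation}

\begin{lemm}\label{lemsupp}
The measure $\nu$ is carried by $X_*=X_1\cup\dots\cup X_k$.
\end{lemm}

\begin{dem}
A limit point of the Ces\`aro averages of the $\nu^n$ is invariant under $U$ and $a_T$. The
average of its translates by $a_t$, $0\leq t\leq T$, is $\cP$-invariant and hence is carried by
$X_*$. Since $X_*$ is $A$-invariant, the limit point itself is carried by $X_*$. Thus
$\limsup\nu^n(W)=1$ for every open set $W\supset X_*$.

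Suppose that $f$ vanishes on $X_*$. Then so does every $Q^nf$. Given $\epsilon>0$, Proposition
\ref{propequi} provides an open set $W\supset X_*$ on which $|Q^nf|<\epsilon$ for all $n$. By
(\ref{dual}), $|\int f\,d\nu|\leq\epsilon$. Hence $\int f\,d\nu=0$.
\end{dem}

Fix $j$. Let $H\subset L^2(\mu_j)$ be the subspace of $U$-invariant functions, and let
$f\mapsto f^*$ be the orthogonal projection onto $H$. This projection commutes with $A$, since $A$
normalizes $U$. The derivatives of the kernels $e^{-nT}\psi_n(e^{-nT}s)$ tend to zero in
$L^1(\R)$. So the mean ergodic theorem and (\ref{iterate}) give
\begin{equation}\label{mean}
\|Q^nf-f^*\circ a_{nT}\|_{L^2(\mu_j)}\longrightarrow0 .
\end{equation}

Suppose first that $H$ contains only the constants. By (\ref{mean}) and equicontinuity, $Q^nf$
converges to $\int f\,d\mu_j$ uniformly on $X_j$. A $U$-invariant probability measure on $T^1M_j$
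is carried by $X_j$, by Lemma \ref{lemsupp}. By (\ref{dual}) it equals $\mu_j$. This is the first
alternative of the theorem.

Suppose now that $H$ contains a nonconstant function. The next two lemmas show that $M_j$ is an
affine suspension, with $Z=X_j$.

\begin{lemm}
There are $\theta\neq0$ and a continuous map $\varphi:X_j\to S^1$ such that
$\varphi(xu_sa_t)=e^{i\theta t}\varphi(x)$.
\end{lemm}

\begin{dem}
Choose $f\in C(X)$ such that $f^*$ is not constant. By (\ref{mean}) and Proposition
\ref{propequi}, the set $\{f^*\circ a_t:t\geq0\}$ is relatively compact in $L^2(\mu_j)$. Hence
$f^*$ is an orthogonal sum of eigenfunctions of $A$ lying in $H$. The component of frequency zero
is $\cP$-invariant, so it is constant. There is therefore a nonzero component $\varphi$ of some
frequency $\theta\neq0$. Consider the functions
$$\Phi_N=\frac1{NT}\sum_{n=0}^{N-1}\int_0^Te^{-i\theta(nT+t)}\,Q^n(f\circ a_t)\,dt .$$
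The set $\{f\circ a_t:0\leq t\leq T\}$ is compact in $C(X)$, so the $\Phi_N$ are bounded and
equicontinuous. By (\ref{mean}) they have the same limit in $L^2(\mu_j)$ as
$$\frac1{NT}\int_0^{NT}e^{-i\theta t}f^*\circ a_t\,dt ,$$
and this limit is $\varphi$. So $\varphi$ has a continuous version on $X_j$, and the required
identity holds everywhere on this support. Finally $|\varphi|$ is $\cP$-invariant, hence constant,
and we normalize it to $1$.
\end{dem}

The following computation is a form of the usual relation between eigenfunctions of geodesic flows
and cross-ratios (compare \cite{Ba}).

\begin{lemm}
The projection $X_j\to M_j$ is bijective.
\end{lemm}

\begin{dem}
Its image is closed and is a union of leaves, so it equals $M_j$.

To prove injectivity, we first note that
\begin{equation}\label{stable}
y\in X_j\ \text{ and }\ yn_v\in X_j\quad\Longrightarrow\quad\varphi(yn_v)=\varphi(y).
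\end{equation}
Indeed $|\varphi(yn_v)-\varphi(y)|=|\varphi(ya_tn_{ve^{-t}})-\varphi(ya_t)|$, which tends to zero
as $t\to+\infty$ by uniform continuity.

Suppose that $X_j$ contains two distinct vectors $x$ and $xg$ with the same base point. Then $g$
is a nontrivial rotation about $i$, so $g(0)\neq0$. Choose $u\in U$ such that
$v=u^{-1}g(0)\neq\infty$. Then $v\neq0$ and $un_v\in g\cP$. Hence $y=xu$ and $yn_v$ both belong to
$X_j$.

For small $s$, put $\lambda=1+vs$. By (\ref{bruhat}),
$$yn_vu_s=yu_{s/\lambda}\,n_{v\lambda}\,a_{2\log\lambda}.$$
In particular $yu_{s/\lambda}n_{v\lambda}$ belongs to $X_j$. Using (\ref{stable}) twice, we find
$$\varphi(y)=\varphi(yn_vu_s)=e^{2i\theta\log\lambda}\,\varphi(yu_{s/\lambda}n_{v\lambda})
=e^{2i\theta\log\lambda}\,\varphi(y).$$
Since $v\neq0$, the number $\lambda$ runs through an interval. This forces $\theta=0$, a
contradiction.
\end{dem}

The two alternatives exclude each other, because an affine suspension has a $U$-invariant measure
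on each level set of $\varphi$.

Finally, suppose that $\cP$ acts minimally on $X$. Then $k=1$ and $X_1=X$. The projection
$X_1\to M$ is not injective, so $H$ contains only the constants. The horocycle flow is therefore
uniquely ergodic, with an invariant measure of full support, and so it is minimal. This proves
Theorem \ref{theo2}.\hfill$\square$

\subsection{Proof of Theorem \ref{theo3}}

Let $M$ be as in Theorem \ref{theo3}. No transverse regularity beyond continuity is used here. We
obtain invariance under $A$ from the stabilizers. This adapts a mechanism used by O. Sarig
\cite{Sa}, and by O. Landesberg and E. Lindenstrauss \cite{LL}, for Radon measures on a single
hyperbolic manifold.

\begin{lemm}\label{lemstab}
Let $(y_n)$ be a sequence in $X$. Along a subsequence, there are elements $h_n\in G_{y_n}$
converging to some $h\notin\cP$.
\end{lemm}

\begin{dem}
Some leaf has trivial holonomy \cite{EMT}, and by assumption it is not simply connected.
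Stabilizers contain no parabolic element, since the conjugates of such an element accumulate at the
identity. So this leaf contains a closed geodesic: $x_0a_\ell=x_0$ for some $x_0$ and some
$\ell>0$.

Let $V$ be a compact neighbourhood of $a_\ell$ made of hyperbolic elements whose axes pass within
distance $1$ of $i$. The holonomy of the closed geodesic is trivial. So for $x$ near $x_0$, the
points $xa_\ell$ and $x$ lie in the same plaque, and $xa_\ell=xg$ with $g$ near the identity. Hence
there is a nonempty open set $O\subset X$ such that $G_x$ meets $V$ for all $x\in O$. By minimality
and compactness, there is a compact set $K\subset G$ such that $xK$ meets $O$ for all $x\in X$.

We may assume that $y_n\to y$. If $yg\in O$, then $G_{y_n}$ meets $gVg^{-1}$ for large $n$. Along
a subsequence, elements of $G_{y_n}$ then converge to a hyperbolic element of $G_y$ whose axis
passes within distance $1$ of $g(i)$.

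The points $g(i)$ with $yg\in O$ come within a bounded distance of every point of $\bH$. We can
therefore apply this construction twice and obtain two limits with different axes. In the discrete
group $G_y$, two such elements have no common fixed point. One of them does not fix $0$.
\end{dem}

By ergodic decomposition, it suffices to treat a $U$-ergodic probability measure $\nu$. Choose a
point $x$ that is generic for $\nu$ in both time directions. For every $\Phi\in C_c(\R\times X)$
we then have
\begin{equation}\label{generic}
\int\Phi(s,xu_{Rs})\,ds\longrightarrow\iint\Phi(s,z)\,d\nu(z)\,ds\qquad(R\to+\infty).
\end{equation}
Indeed, this holds for the product of a continuous function on $X$ with the indicator of an
interval, and the general case follows by uniform approximation.

Apply Lemma \ref{lemstab} to $y_n=xa_{-n}$. Since $h\notin\cP$, the function
$\lambda(s)=h_{11}+h_{12}s$ is not constant. Let $J$ be a compact interval, with nonempty interior,
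on which it does not vanish. For large $n$ in the subsequence, (\ref{bruhat}) gives on $J$
$$h_nu_s=u_{\sigma_n(s)}\,n_{v_n(s)}\,a_{r_n(s)} .$$
Here $\sigma_n$ converges in $C^1$ to a diffeomorphism onto its image, $v_n$ is bounded, and $r_n$
converges uniformly to $r=2\log|\lambda|$. Since $y_nh_n=y_n$, formula (\ref{comm}) gives
$$xu_{e^ns}=y_nh_nu_sa_n=xu_{e^n\sigma_n(s)}\;n_{e^{-n}v_n(s)}\;a_{r_n(s)} .$$

Let $f\in C(X)$, and let $w$ be continuous with support in the interior of $J$. We obtain
$$\int w(s)f(xu_{e^ns})\,ds=\int w(s)f\big(xu_{e^n\sigma_n(s)}a_{r(s)}\big)\,ds+o(1).$$
Substitute $s'=\sigma_n(s)$ on the right. The resulting test functions on $\R\times X$ converge
uniformly, with supports in a fixed compact set. So (\ref{generic}) applies to both sides and gives
$$\int w(s)\,ds\int f\,d\nu=\int w(s)\Big(\int f\circ a_{r(s)}\,d\nu\Big)ds .$$
Since $w$ and $f$ are arbitrary, $\nu$ is invariant under $a_{r(s)}$ for all $s\in J$. The values
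$r(s)$ fill an interval, so $\nu$ is $A$-invariant. Proposition \ref{proplift} completes the proof.
\hfill$\square$

\subsection{Proof of Theorem \ref{theo1}}

If $\cF$ has no transverse invariant measure, the equivalence follows from Theorem \ref{theo2}.

Suppose that $\cF$ has such a measure. We show that the horocycle flow is then uniquely ergodic.
By minimality, every nonzero transverse invariant measure has full support. It has no atom, since
an atom would lie on a compact leaf.

Let $\tau$ and $\tau'$ be two such measures. Fix a transverse one-dimensional foliation, and
measure the length of its arcs by $\tau+\tau'$. Holonomy preserves this length. For small
$\epsilon$, the $\tau$-mass of the arc of length $2\epsilon$ centred at $p$ is a continuous
function of $p$. It is constant on leaves, hence constant on $M$. Thus $\tau$ is proportional to
$\tau+\tau'$, and the transverse invariant measure is unique up to a scalar.

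We now use two classical theorems. In codimension one, the leaves in the support of a transverse
invariant measure have polynomial growth (J. Plante \cite{Pl}). If the leaves have subexponential
growth, every harmonic measure comes from a transverse invariant measure (V. Kaimanovich
\cite{Ka}). So $\cF$ has a unique harmonic probability measure. Moreover no leaf is simply
connected, since $\bH$ has exponential growth. Theorem \ref{theo3} gives unique ergodicity.

It remains to describe $M$ when it is an affine suspension. Regard $\varphi$ as a map from $M$ to
$S^1$. Along each leaf it is given by the formula in the definition. So its leafwise differential
is continuous on $M$ and never vanishes. Smoothing in foliated charts, with a partition of unity,
gives a smooth map $M\to S^1$ whose leafwise differential still never vanishes. This map is a
fibration with fibres transverse to $\cF$. The fibres therefore carry line fields, so their
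components are tori or Klein bottles. Hence $M$ is a torus or Klein bottle bundle over the circle.
\hfill$\square$

\section{Examples and proof of Theorem \ref{theo4}}

We decorate a periodic tiling with the symbols $0$ and $1$ in successive steps, as Petite does with
Toeplitz sequences \cite{Pe}. Each step makes more patterns recur in more directions, while one
horocycle is kept free of the symbol $1$. Forcing patterns along separated nets in strongly
irreducible subshifts is a technique we take from \cite{FTV,GTWZ}.

Let $\Gamma\subset G$ be the fundamental group of the given surface. We give it the left invariant
distance $d(\gamma(i),\gamma'(i))$. It acts on $\{0,1\}^\Gamma$ by
$(\gamma y)(\gamma')=y(\gamma^{-1}\gamma')$. A {\it subshift} is a nonempty closed invariant
subset. A {\it pattern} is a function $p$ on a finite subset of $\Gamma$. It {\it occurs at}
$\gamma$ in $y$ if $\gamma^{-1}y$ extends $p$.

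A subshift $Y$ is {\it $r$-irreducible} if, for every family of sets $E_l\subset\Gamma$ at mutual
distance at least $r$ and all points $y_l\in Y$, some point of $Y$ agrees with $y_l$ on $E_l$ for
every $l$. Let
$$S=\{\gamma\in\Gamma:\ \gamma(i)\text{ is within distance }1\text{ of the horocycle }U(i)\}.$$
We call $Y$ {\it admissible} if it is $r$-irreducible for some $r$ and contains a point that
vanishes on $S$.

\begin{lemm}\label{lemstep}
Let $Y$ be admissible, and let $p$ be a pattern occurring in a point of $Y$. There is an admissible
subshift $Y'\subset Y$ such that $p$ occurs in every point of $Y'$.
\end{lemm}

\begin{dem}
Suppose that $Y$ is $r$-irreducible and that $p$ is supported in the ball of radius $b$ about the
identity. Let $F$ be the set of elements at distance at least $r+b$ from $S$. From any point of
$\bH$ one can move away from a given horocycle at unit speed. Since $\Gamma$ is cocompact, there is
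therefore $R>r+2b$ such that every element of $\Gamma$ is within distance $R$ of $F$.

Call $C\subset\Gamma$ a {\it net} if its points are at mutual distance at least $R$ and every
element of $\Gamma$ is within distance $2R$ of $C$. Let $Y'$ be the set of $y\in Y$ in which $p$
occurs at every point of some net. This set is invariant, and it is closed because the set of nets
is compact.

A maximal $R$-separated subset $C$ of $F$ is a net. The set $S$ and the balls of radius $b$ about
the points of $C$ are at mutual distance at least $r$. So some point of $Y$ vanishes on $S$ and has
$p$ occurring at every point of $C$. This point belongs to $Y'$.

We check that $Y'$ is $20R$-irreducible. Let the sets $E_l$ be at mutual distance at least $20R$,
and let $y_l\in Y'$ have nets $C_l$. Let $C_l'$ consist of the points of $C_l$ within distance $5R$
of $E_l$. Choose a maximal $R$-separated set $C''$ among the elements that are at distance more
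than $3R$ from $\bigcup E_l$ and at least $R$ from $\bigcup C_l'$.

The set $C=C''\cup\bigcup C_l'$ is $R$-separated. An element within distance $3R$ of $E_l$ is
within $2R$ of $C_l'$. Any other element is within $R$ of $C$, by maximality. So $C$ is a net.

Let $E_l'$ be the union of $E_l$ with the balls of radius $b$ about the points of $C_l'$. The sets
$E_l'$ and the balls of radius $b$ about the points of $C''$ are at mutual distance at least $r$.
So some $y\in Y$ agrees with $y_l$ on each $E_l'$ and has $p$ occurring at every point of $C''$.
Then $p$ occurs at every point of $C$, and $y\in Y'$.
\end{dem}

Let $I_1,I_2,\dots$ be a basis of open arcs of $\partial\bH$. Starting from $Y_0=\{0,1\}^\Gamma$,
we construct a decreasing sequence of admissible subshifts. Given $Y_{n-1}$, we choose a pattern
$p_n$ occurring in it with the following property:
\begin{quote}
for every $j\leq n$, and every pattern $q$ of $Y_{n-1}$ on the ball of radius $n$, the pattern $p_n$
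contains copies of $q$ at two positions $\gamma,\gamma'$ such that
$\gamma I_j\cup\gamma'I_j=\partial\bH$.
\end{quote}
To find these positions, take two hyperbolic elements of $\Gamma$ with repelling points in $I_j$
and distinct attracting points. All sufficiently large powers of them satisfy the covering
condition. So the positions for the finitely many pairs $(j,q)$ can be chosen as far apart as we
wish, and irreducibility provides $p_n$. We obtain $Y_n$ from Lemma \ref{lemstep} applied to $p_n$.

Put $Y=\bigcap Y_n$, and define
$$M=\Gamma\backslash(\bH\times Y),\qquad X=T^1M=\Gamma\backslash(G\times Y).$$

We first show that $\cP$ acts minimally on $X$. Since $G/\cP=\partial\bH$, this amounts to the
minimality of $\Gamma$ on $\partial\bH\times Y$. Every nonempty open subset of this product
contains a nonempty set $I_j\times[q]$, where $j\leq n$, the pattern $q$ is defined on the ball of
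radius $n$, and $[q]$ is the set of points of $Y$ extending $q$.

Take any $(\xi,y)\in\partial\bH\times Y$. The pattern $p_n$ occurs in $y$ at some $\gamma_0$. For
one of the two positions $\gamma$ attached to $(j,q)$, we have $\gamma_0^{-1}\xi\in\gamma I_j$.
Then $(\gamma_0\gamma)^{-1}(\xi,y)$ belongs to $I_j\times[q]$. Hence $\cP$ acts minimally, and in
particular $M$ is minimal.

We now show that the horocycle flow is not minimal. Let $O\subset X$ be the set of classes $[g,y]$
such that $y(\gamma)=1$ for some $\gamma$ with $d(g(i),\gamma(i))<1$. This set is open. It is
nonempty because $p_1$ contains the symbol $1$ and occurs in every point of $Y$.

By compactness, $Y$ contains a point $y_0$ that vanishes on $S$. By the definition of $S$, the
horocycle $\{[u_s,y_0]:s\in\R\}$ avoids $O$. So the horocycle flow is not minimal.

Finally $Y$ is infinite, since otherwise $M$ would be a closed surface and Hedlund's theorem would
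apply. An infinite minimal subshift is a Cantor set. This proves Theorem \ref{theo4}.
\hfill$\square$

\end{document}
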